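\documentclass[twocolumn,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tO}{\tilde O}

\begin{document}

\title{Asymptotically exact resonance-assisted tunneling in nonintegrable quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The theory of resonance-assisted tunneling replaces a nonintegrable system by a pendulum near a nonlinear resonance, with an unknown error. We prove that the resulting multistep matrix element is asymptotically exact, prefactor included, for high-order resonances near a KAM curve of a fixed analytic kicked map, under a purely classical nondegeneracy condition. The tunneling frequency is given by the action difference and the stability of two periodic orbits, with a bound on its relative error. We verify the condition for the kicked rotor and for the regular island of the kicked Kerr oscillator at most small kick strengths. The formula then holds for splittings below $\exp(-\hbar^{-a})$, for any $a<1/3$.
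\end{abstract}

\maketitle

Dynamical tunneling \cite{DH} responds to phase space structures that hardly matter for classical transport. In a mixed system, chaotic states enhance the splitting between symmetry-related islands \cite{CAT}, and the coupling of an island to these states is attributed to nonlinear resonances in its interior \cite{Ozo,BSU}. Eltschka and Schlagheck \cite{ES} turned this picture into a formula. They replace the dynamics near an $r$:$s$ resonance by the pendulum $(I-I_{r:s})^2/2m+2V\cos r\vartheta$, read its parameters off the Poincar\'e section, and connect the tori $n$ and $n+kr$ in $k$ steps,
\begin{equation}
V_{\rm eff}=V\prod_{l=1}^{k-1}\frac{V}{E_n-E_{n+lr}} .
\label{veff}
\end{equation}
For unit driving period, a random matrix model of the chaotic sea then gives the mean splitting $(V_{\rm eff}/\hbar)^2$.

Later work added direct tunneling and the action dependence of $V$ \cite{Loeck}, and replaced perturbation theory by exact eigenstates or complex paths of an integrable resonance Hamiltonian \cite{Integ}. Avoided crossings were also related numerically to resonant periodic orbits \cite{Wis}. None of these approaches controls the passage from the true map to an integrable one, and the role of classical resonances is still disputed \cite{Shudo}. The difficulty is that the discarded terms, such as nonresonant harmonics and quantum corrections, are vastly larger than $V_{\rm eff}$. On the rigorous side, the product (\ref{veff}) is known for the integrable pendulum \cite{Mathieu}, while KAM quasimodes \cite{Popov} only bound couplings from above. We know of no proof of Eq.~(\ref{veff}) for a fixed nonintegrable map in the limit $\hbar\to0$.

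This Letter supplies such a proof. We show that two tori placed symmetrically about the resonance exchange their populations completely, with the frequency
\begin{equation}
\Delta=\frac{\Phi\,[1+O(\epsilon)]}{2r\hbar\,[(k-1)!]^2}
\left(\frac{\Phi^2}{16R\hbar^2}\right)^{k-1}.
\label{main}
\end{equation}
Here $\Phi$ is the action difference of the two periodic orbits of the resonance, i.e., the turnstile flux \cite{MMP}, and $R$ is Greene's residue \cite{Greene} of the stable one. The small quantity $\epsilon$ is given in Eq.~(\ref{eps}). Unlike the separatrix areas used in Ref.~\cite{ES}, $\Phi$ and $R$ remain sharply defined when the separatrices split. That such orbit data fix the pendulum parameters is familiar from trace formulas \cite{TGU}. Our contribution is the control of the full quantum dynamics.

We consider quantum maps
\begin{equation}
U=e^{-i\hat H_2/\hbar}\,e^{-i\hat H_1/\hbar},
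\end{equation}
where $H_{1,2}(q,p)$ are real finite sums of polynomials times plane waves, with complete flows and self-adjoint Weyl quantizations. This includes the kicked rotor and the kicked Harper. Let $F$ be the classical map, and let $\Gamma_*$ be an analytic invariant curve on which $F$ is analytically conjugate to a Diophantine rotation by $\omega_*$. The curve is either closed in the plane, as inside a regular island, or winds around the cylinder, if $H_{1,2}$ are $2\pi$-periodic in $q$. Near $\Gamma_*$ there are analytic coordinates, with $d\Theta\wedge dJ=dq\wedge dp$, in which $F$ has the Birkhoff normal form \cite{NF}
\[
F(\Theta,J)=(\Theta+\omega_0(J),J)+O(J^4),\quad \omega_0(0)=\omega_* .
\]
We assume the twist condition $\omega_0'(0)\ne0$.

Put $z=(q+ip)/\sqrt2$ and $y=(q-ip)/\sqrt2$. We fix $\sigma>0$ such that, on a strip slightly wider than $|{\rm Im}\,\Theta|\le\sigma$ and for small $J$, the coordinates and their images under the flows during one period are holomorphic, with $\partial z/\partial\Theta\neq0$. Every small $\sigma$ qualifies. Constants in $O(\cdot)$ depend only on these fixed data, and $\tO(\cdot)$ allows in addition a fixed power of $r$.

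Take a resonance $\omega=2\pi s/r$ with $r$ large, $r$ and $s$ coprime, and $|s/r-\omega_*/2\pi|\le r^{-2}$. Let $\langle f\rangle(\theta)=r^{-1}\sum_{j=1}^r f(\theta+j\omega)$. We first construct an almost invariant curve $\Gamma$, in the spirit of Ref.~\cite{DM}. It has the form $X(\theta)=(\theta+u_1,J_0+u_2)$, with $\omega_0(J_0)=\omega$ and $\langle u_1\rangle=0$, and it satisfies
\begin{equation}
X_1(\theta)\equiv F(X(\theta-\omega))=X(\theta)-(0,\lambda(\theta))
\label{curve}
\end{equation}
with a defect $\lambda$ of period $2\pi/r$. Written out, this reads
\begin{align*}
u_1(\theta+\omega)-u_1(\theta)-\omega_0'(J_0)u_2(\theta)&=N_1,\\
u_2(\theta+\omega)-u_2(\theta)-\lambda(\theta)&=N_2,
\end{align*}
where $N_{1,2}$ contain the $O(J^4)$ terms and the $O(u_2^2)$ part of $\omega_0$. For given $N_{1,2}$, averaging fixes $\lambda$ and $\langle u_2\rangle$, and summation along the $r$ shifts gives the rest. This inverse has norm $O(r^2)$ in the supremum norm on a strip. Since $J_0=O(r^{-2})$, the $N_{1,2}$ are $O(r^{-8})$, with Lipschitz constant $O(r^{-6})$, on a ball of radius $O(r^{-6})$. The contraction principle yields a solution, which is holomorphic on a strip slightly wider than $\sigma$ and real for real $\theta$.

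The map has a single-valued generating function, $d\mathcal S=F^*(J\,d\Theta)-J\,d\Theta$. By Eq.~(\ref{curve}) and $\langle\Theta'\rangle=1$, the derivative of $\sum_{j=1}^r\mathcal S(X(\theta+j\omega))$ is $-r\lambda$. Hence
\[
\lambda=W',\qquad W(\theta)=\sum_{j\neq0}V_j\,e^{ijr\theta}.
\]
We set $V=|V_1|$ and measure the deviation of the resonance from a pendulum by
\begin{equation}
\chi=\max\Big\{e^{-\sigma r},\ \sup_{j\ge2}|V_j/V_1|^{1/(j-1)}\Big\}.
\end{equation}
Analyticity gives $V=O(\chi)$. For small $\chi$, the defect has two zeros per period. They are the two periodic orbits of the resonance, whose actions differ by $r(\max W-\min W)$.

To find their stability, we use the tangent $X'$ and the transverse vector $N=(0,1/\Theta')$. Area preservation gives
\[
DF\,N(\theta-\omega)=N+\kappa X_1',\qquad X_1'=X'-\lambda'\Theta'N ,
\]
with a shear $\kappa(\theta)=\omega_0'(0)+O(r^{-2})$. We define $1/m$ as the mean of $\kappa$ over $\theta$. At a zero of $\lambda$, the monodromy matrix is thus a product of upper and lower triangular matrices, with trace $2-r^2\langle\kappa\rangle\lambda'+O(r^4\lambda'^2)$. There $\langle\kappa\rangle=1/m+O(\chi)$ and $\lambda'=\pm2r^2V[1+O(\chi)]$. The residue is one quarter of $2$ minus the trace, so that
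\begin{equation}
\Phi=4rV[1+O(\chi)],\qquad R=\frac{r^4V}{2|m|}[1+\tO(\chi)].
\label{orbits}
\end{equation}

Quantum states are built from the coherent states $|z)=e^{z\hat y/\hbar}|0\rangle$, where $[\hat z,\hat y]=\hbar$ and $\hat z|0\rangle=0$ \cite{Coh}. Along $\Gamma$, let $\Sigma'=yz'$ with ${\rm Re}\,\Sigma=|z|^2/2$, and put
\begin{equation}
\Psi[f]=\int\frac{d\theta\,\sqrt{z'}}{(2\pi\hbar)^{1/4}}\,f(\theta)\,e^{-\Sigma/\hbar}\,|z(\theta)) .
\label{psi}
\end{equation}
We orient a closed curve such that $I_{r:s}=\oint_\Gamma p\,dq/2\pi>0$. The integrand is then periodic for $f=e^{ix\theta}/\sqrt{2\pi}$ if $x=n+\frac12-I_{r:s}/\hbar$. This defines the semiclassical state $\psi_n$ with action $\hbar(n+\frac12)$. On the cylinder the integral runs over all real $\theta$, the quasimomentum $\beta$ replaces $\frac12$, and norms are taken per cell. At a separation $\delta$ of the two angles, the kernel of $\Psi^\dagger\Psi$ is bounded by $C\hbar^{-1/2}e^{-c\delta^2/\hbar}$. Its exponent is $-[|z'|^2\delta^2/2+O(\delta^3)]/\hbar$, so it integrates to $1+O(\sqrt\hbar)$. Hence $\Psi$ is uniformly bounded on $L^2$, and
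\begin{equation}
\|(\Psi^\dagger\Psi-1)f\|=O(\sqrt\hbar)\,(\|f\|+\|f'\|).
\label{gram}
\end{equation}

For $k\ge1$ steps we define $\mu=2|m|V/(\hbar^2r^2k)$ and
\begin{equation}
\eta=r^\nu\Big(\mu+\sqrt{k^3\hbar}+\frac{k^2\chi}{\mu}\Big),\qquad \epsilon=\eta\ln 2k ,
\label{eps}
\end{equation}
where $\nu$ is an absolute constant that exceeds the powers of $r$ hidden in $\tO$. The condition $\mu\ll1$ says that $V$ is small compared with the denominators in Eq.~(\ref{veff}). It also places both tori well outside the resonance, whose half-width is $2\hbar r\sqrt{\mu k}$.

\medskip
\noindent\textbf{Theorem.} \textit{Let $\hbar=I_{r:s}/(n+\frac12+\frac12kr)$, let $r$ be large enough, and let $\epsilon$ be small enough. After a relative adjustment of $\hbar$ of size $O(r\hbar\epsilon)$, we have for all integers $t\ge0$
\begin{equation}
|\langle\psi_{n+kr}|U^t|\psi_n\rangle|^2=\sin^2\frac{t\Delta}{2}+O(\epsilon+\epsilon t\Delta),
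\label{rabi}
\end{equation}
with $\Delta$ given by Eq.~(\ref{main}). On the cylinder the same holds at fixed $\hbar$, for a suitable $\beta$ with $n+\beta+\frac12kr=I_{r:s}/\hbar+O(r\epsilon)$.}
\medskip

For the proof, we write the index of $\psi_n$ as $x_0=r(\xi-k/2)$ and let $\xi$ vary in $[-\frac1{20},\frac1{20}]$. For a closed curve this changes $\hbar$ by a relative amount $O(r\hbar)$, which is immaterial in Eqs.~(\ref{main}) and (\ref{eps}). We abbreviate
\begin{gather*}
d=\hbar r^2/2m,\qquad g=|d|k,\qquad E=|d|k^2,\\
v=V_1/\hbar,\qquad \Lambda=k/\mu ,
\end{gather*}
so that $|v|=\mu g=E/\Lambda$. The pendulum prediction $2|V_{\rm eff}|/\hbar$ is
\begin{equation}
\Delta_0=2|v|\prod_{l=1}^{k-1}\frac{|v|}{|d|\,l(k-l)}\ \ge\ 2E\Lambda^{-k}.
\label{d0}
\end{equation}
By Eq.~(\ref{orbits}) and $\tO(k\chi)=O(\eta)$, it suffices to prove Eq.~(\ref{rabi}) with $\Delta=\Delta_0[1+O(\epsilon)]$.

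We expand $f=\sum_jc_je^{i(x_0+j)\theta}/\sqrt{2\pi}$, keep the window $|j|\le7kr$, and use the norms
\begin{align*}
\|A\|_\Lambda&=\sum_l\Lambda^{|l|/r}\max_j|A_{j+l,j}|,\\
\|c\|_*^2&=\sum_j\Lambda^{2\max(|j|/r-4k,\,0)}|c_j|^2 .
\end{align*}
The first is submultiplicative and invariant under transposition. It dominates the operator norms in $\ell^2$ and in $\|\cdot\|_*$. Its weight corresponds to the imaginary angle at which the resonant potential is as large as the kinetic energy, and this choice will turn all errors into relative errors.

Suppose that each column of $A$ consists of the Fourier coefficients, counted from the diagonal, of a function bounded by $b$ for $|{\rm Im}\,\theta|\le(\ln\Lambda+1)/r$. Then $\|A\|_\Lambda=O(rb)$. Since $\Lambda\chi\le\eta$, the wider strip $|{\rm Im}\,\theta|\le(\ln\Lambda+3)/r$ still lies within $|{\rm Im}\,\theta|\le\sigma$. On it, $\lambda$ and its first two derivatives are $\tO(V\Lambda)=\tO(\hbar E)$.

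We now propagate the state (\ref{psi}), letting the curve follow Hamilton's equations $\dot z=-iH_y$, $\dot y=iH_z$, with $H=H_1$ and then $H=H_2$. Locally, $z$ is a coordinate on the complexified curve, and $\Psi$ is proportional to $\int dz\,\mathcal F e^{-\Sigma/\hbar}|z)$ with $\mathcal F=f/\sqrt{z'}$. Apply $e^{a\hat z+b\hat y}|z)=e^{a(z+\hbar b/2)}|z+\hbar b)$ and shift the contour back. This shows that the operator acts on $\mathcal F$ exactly as
\[
e^{-\hbar b\partial_z/2}\,
e^{az+[\Sigma(z+\hbar b/2)-\Sigma(z-\hbar b/2)]/\hbar}\,
e^{-\hbar b\partial_z/2}.
\]
The middle factor is even in $\hbar$. Polynomial factors follow by differentiating in $a$ and $b$. Therefore $\hat H$ acts as
\[
H-\frac\hbar2(H_y\partial_z+\partial_zH_y)+\frac{\hbar^2}2\partial_zH_{yy}\partial_z+\hbar^2h_2(z)+\dots,
\]
with $H$ and its derivatives evaluated on the curve. The first term is cancelled by the Hamilton--Jacobi equation $\partial_t\Sigma|_z=iH$, which preserves ${\rm Re}\,\Sigma=|z|^2/2$. The second transports $\mathcal F\sqrt{dz}=f\sqrt{d\theta}$ along the flow. What remains of the Schr\"odinger equation is $i\partial_tf=\mathcal Af$. By Taylor's theorem, for $|x|\le8kr$ and uniformly on $|{\rm Im}\,\theta|\le\sigma$,
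\begin{equation}
e^{-ix\theta}\mathcal Ae^{ix\theta}=\frac\hbar2\big(x^2\varrho-ix\,\partial_\theta\varrho+\varrho_0\big)+O(E^2).
\label{gen}
\end{equation}
Here $\varrho=-H_{yy}/z'^2$, and $\varrho_0(\theta,t)$ is bounded and independent of $x$.

The function $\varrho$ has a classical meaning. The vector $Y=(\delta z,\delta y)=(0,-i/z')$ has unit symplectic product with the tangent, and the linearized flow adds the tangent to it at the rate $\varrho$. Both on $\Gamma$ and on its image, $Y-N$ is a periodic multiple of the tangent, and for real $\theta$ the two coefficients differ by $\tO(V)$. Thus $\int\varrho\,dt$ differs from $\kappa$ only by a shift of its argument, a difference of shifts of a periodic function, and $\tO(V)$. Its mean is $1/m+\tO(V)$. The term linear in $x$ has zero mean, and the mean of $\varrho_0$ only contributes a scalar factor.

After one period we shift $\theta$ by $\omega$. Up to a phase, this multiplies $c_j$ by $\Omega_{jj}=e^{-ij\omega}$. The state now has some amplitude $f_1$ on the curve $X_1$. Define $\theta_1(\theta)=\theta+\tO(\hbar E)$ by $z_1(\theta_1)=z(\theta)$. Deforming the contour rewrites the state exactly as a state on $\Gamma$, with the amplitude
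\[
\sqrt{\theta_1'}\;e^{[\Sigma(\theta)-\Sigma_1(\theta_1)]/\hbar}\,f_1(\theta_1).
\]
The derivative of $\Sigma_1(\theta_1)-\Sigma(\theta)$ is $[y_1(\theta_1)-y(\theta)]z'$. By Eq.~(\ref{curve}) and $dz\wedge dy=-i\,d\Theta\wedge dJ$, it equals $i\lambda\Theta'+\tO(\hbar^2E^2)$. Let $w$ be the periodic function with $w'=\lambda\Theta'$ and $\langle w\rangle=W$. Since $k\hbar=O(E)$, this last step multiplies $e^{ix\theta}$ by a constant times
\begin{equation}
1-iw(\theta)/\hbar+\tO(E^2)
\label{close}
\end{equation}
on $|{\rm Im}\,\theta|\le(\ln\Lambda+1)/r$, where $w/\hbar=\tO(E)$.

Truncating Eqs.~(\ref{gen}) and (\ref{close}) to the window defines a finite matrix $M=\Omega+A$ for one period, with $\|A\|_\Lambda=\tO(E)$. The discarded components carry a weight of at least $\Lambda^{3k}$. Duhamel's formula and the boundedness of $\Psi$ therefore give
\begin{equation}
\|U\Psi[c]-Z\Psi[Mc]\|=\tO(E\Lambda^{-3k})\,\|c\|_* ,
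\label{leak}
\end{equation}
where the scalar $Z$, with $|Z|=1+O(\eta)$, collects all constant factors. Between the resonant sites $j=lr$, only harmonics that are multiples of $r$ act. Those of $w/\hbar$ beyond the first have norm $O(E\Lambda\chi)$, by the definition of $\chi$. The nonzero ones of Eq.~(\ref{gen}) have norm $O(E\Lambda e^{-\sigma r})$, by analyticity. Up to $\tO(E^2+E\Lambda\chi)$, the resonant block of $iA$ is thus the pendulum matrix, with hopping $v$ and diagonal
\[
D_l=d\,(l-k/2+\xi)^2 .
\]

We next study $(1-i\zeta-M)c=0$ in the disc $|\zeta-dk^2/4|\le g/5$. At nonresonant sites $|1-i\zeta-\Omega_{jj}|\ge3/r$, whereas $\|A\|_\Lambda\ll1/r$. A Neumann series in $\|\cdot\|_\Lambda$ eliminates these components. They are $\tO(E)$ times the resonant ones and act back at order $\tO(E^2)$. For $a_l=c_{lr}$ we obtain
\begin{equation}
(\zeta-D_l)a_l=v\,a_{l-1}+\bar v\,a_{l+1}+(\mathcal Ra)_l ,
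\label{chain}
\end{equation}
with $\|\mathcal R\|_\Lambda=\tO(E^2+E\Lambda\chi)=O(\eta g)$.

For $l\neq0,k$ we have $|\zeta-D_l|\ge|d\,l(l-k)|/2\ge g/4$, while the right side of Eq.~(\ref{chain}) has $\ell^2$ operator norm $O(\eta g)$. A second Neumann series therefore eliminates everything except the sites $j=0$ and $kr$. We denote these two by $\parallel$ and all others by $\perp$. It follows that $G=(1-i\zeta-M_{\perp\perp})^{-1}$ is holomorphic in the disc and that $GM_{\perp\parallel}=O(\eta)$. The transposed argument gives $M_{\parallel\perp}G=O(\eta)$. Moreover,
\begin{align}
\mathcal B(\zeta)&\equiv M_{\parallel\parallel}+M_{\parallel\perp}GM_{\perp\parallel}\nonumber\\
&=1-i\,{\rm diag}(D_0,D_k)+O(\eta g).
\label{schur}
\end{align}
For $|l|>4k$ we even have $|\zeta-D_l|\ge6E$, while the right side of Eq.~(\ref{chain}) has operator norm at most $3E$ in $\|\cdot\|_*$. The columns of $GM_{\perp\parallel}$ are thus bounded in $\|\cdot\|_*$.

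On the boundary of the disc, $\zeta$ is at least $g/8$ away from $D_0$ and $D_k$. By Rouch\'e's theorem, the disc contains exactly two eigenvalues of $M$. The two $\parallel$ columns of the resolvent are $\binom{1}{GM_{\perp\parallel}}[1-i\zeta-\mathcal B(\zeta)]^{-1}$. We integrate them around the boundary and normalize the $\parallel$ block. This yields a basis $\mathcal C=\binom{1}{\mathcal C_\perp}$ of the invariant subspace, continuous in $\xi$, with
\[
M\mathcal C=\mathcal CB,\qquad \mathcal C_\perp=O(\eta),\qquad\|\mathcal C\|_*=O(1).
\]
The $2\times2$ matrix $B$ again has the form of the second line of Eq.~(\ref{schur}).

By Eq.~(\ref{gram}), the two states $\Psi[\mathcal C]$ have a Gram matrix $\mathcal G=1+O(\eta)$. Hence $\Xi=\Psi[\mathcal C]\mathcal G^{-1/2}$ is an orthonormal pair within $O(\eta)$ of $(\psi_n,\psi_{n+kr})$. By Eq.~(\ref{d0}) and $\Lambda^{-2k}\le\mu^2$, the error (\ref{leak}) is $O(\eta\Delta_0)$. Since $U$ is unitary, $Z\mathcal G^{1/2}B\mathcal G^{-1/2}$ lies within $O(\eta\Delta_0)$ of its unitary polar factor $u$, and
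\begin{equation}
U\Xi=\Xi u+O(\eta\Delta_0),\qquad u=e^{i\phi}e^{-i\mathbf h\cdot\boldsymbol\tau/2},
\label{two}
\end{equation}
with the Pauli matrices $\boldsymbol\tau$ and a small real vector $\mathbf h$. Its component $h_3=-2dk\xi+O(\eta g)$ is continuous in $\xi$ and changes sign. We choose $\xi=O(\eta)$ such that $h_3=0$, and set $\Delta=|\mathbf h|$. Iterating Eq.~(\ref{two}) gives Eq.~(\ref{rabi}), once $\Delta$ is shown to be close to $\Delta_0$.

To this end, write $B=1-i\zeta_0+B'$ with $B'$ traceless, so that $\zeta_0=dk^2/4+O(\eta g)$. Up to $O(\eta\Delta_0)$, the matrix $\mathcal G^{1/2}B'\mathcal G^{-1/2}$ is the traceless part of $u/Z$, which is off-diagonal. Therefore
\[
|B_{k0}|=\tfrac12\Delta+O(\eta\Delta+\eta\Delta_0),\quad B'=O(\Delta+\eta\Delta_0).
\]
Eliminating $\mathcal C_\perp$ from $M\mathcal C=\mathcal CB$ gives
\[
B=\mathcal B(\zeta_0)-M_{\parallel\perp}G(\zeta_0)\,\mathcal C_\perp B' .
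\]
It remains to show that $|\mathcal B_{k0}(\zeta_0)|=\frac12\Delta_0[1+O(\epsilon)]$.

Up to a factor $-i$, this element is the right side of Eq.~(\ref{chain}) at $l=k$, evaluated on the solution of the equations $l\neq0,k$ with $a_0=1$ and $a_k=0$. Put $a_l=\gamma_lb_l$, where $\gamma_l=1$ for $l\le0$ and
\[
\frac{\gamma_l}{\gamma_{l-1}}=
\begin{cases}
v/[d\,l(k-l)], &0<l<k,\\
\mu, & l\ge k .
\end{cases}
\]
These ratios have moduli between $1/\Lambda$ and $1$, so $|\gamma_j/\gamma_l|\le\Lambda^{|j-l|}$. With $b_*=\max|b_l|$, both $\bar va_{l+1}$ and $(\mathcal Ra)_l$ are then $O(\eta g|\gamma_l|b_*)$, and
\[
(\zeta_0-D_l)\,b_l=v\,\frac{\gamma_{l-1}}{\gamma_l}\,b_{l-1}+O(\eta g b_*).
\]
For $0<l<k$ we have $\zeta_0-D_l=d\,l(k-l)+O(\eta g)$, and hence
\[
b_l=b_{l-1}+O\big(\eta b_*/\min(l,k-l)\big).
\]
Summation gives $b_l=1+O(\epsilon b_*)$. For $l<0$ we get $b_l=O(\eta b_*)$ directly. The same bound holds for $l>k$, because $b_k=0$ and $|b_l|\le\frac23|b_{l-1}|+O(\eta b_*)$ for $l\ge k+2$. Thus $b_*=1+O(\epsilon)$. Finally, $g|\gamma_k|=|v\gamma_{k-1}|=\Delta_0/2$, so the right side of Eq.~(\ref{chain}) at $l=k$ is $v\gamma_{k-1}[1+O(\epsilon)]$. This completes the proof.

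The theorem gives an asymptotically exact result whenever $\chi$ decays faster than every power of $r$ along a sequence of resonances, as one sees by fixing $k$ and taking $\mu\approx\sqrt\chi$. We now verify this for two systems. One is the kicked rotor, with $H_1=K\cos q$ and $H_2=p^2/2$. The other is the kicked Kerr oscillator \cite{BZ}, with $H_1=Kq$ and $H_2=(q^2+p^2)^2/8$, whose invariant curves form a regular island around the origin. We take $\omega_*=\pi(\sqrt5-1)$ and consecutive Fibonacci numbers $s$ and $r$.

We embed the two kicks in the families $\alpha_+e^{iq}+\alpha_-e^{-iq}$ and $\alpha_+y+\alpha_-z$. By the KAM theorem with parameters \cite{Moser}, $\Gamma_*$ exists for small $\alpha_\pm$ and depends holomorphically on them. So do the normal form and, uniformly in $r$, the curve $\Gamma$. With zero-mean normalizations, all these constructions commute with the symmetry of $H_2$, which is a translation of $q$ or a rotation of the plane. They therefore involve $\alpha_\pm$ and $\theta$ only through $\alpha_\pm e^{\pm i\theta}$. It follows that there is a constant $K_1$ such that $\sigma=\ln(K_1/K)$ is admissible for small $K$, and
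\begin{equation}
|V_j|\le C\,|K/K_1|^{|j|r}\qquad(|K|\le K_1).
\label{upper}
\end{equation}
In particular, $V_1/K^r$ is holomorphic in $K$, and its value at $K=0$ can be computed with $\alpha_-=0$.

For $\alpha_-=0$ the rotor is the semistandard map \cite{SSM}, with $H_1=\alpha_+e^{iq}$. The Kerr oscillator is the same map in the variables $e^{iq}=y$, $p=zy$. Write $q=\theta+q_0-i\sum_{l\ge1}e_l\,\varpi^l$ on $\Gamma$, with $\varpi=-\alpha_+e^{i(\theta+q_0)}$. Here $e^{iq_0}=1$ for the rotor and $e^{iq_0}=\sqrt\omega$ for the oscillator. Below order $r$ the curve is exactly invariant, which gives
\[
4\sin^2(l\omega/2)\,e_l=g_l,\qquad
\sum_lg_l\varpi^l=\varpi\exp\sum_le_l\varpi^l .
\]
At order $r$, the momentum component of Eq.~(\ref{curve}) gives $\lambda=\langle H_1'(q)\rangle=-ig_r\varpi^r$. As in Ref.~\cite{SSM}, all coefficients are positive, so $g_{l+1}\ge e_l$ and
\[
g_r\ge\prod_{l=1}^{r-1}\frac1{4\sin^2(l\omega/2)}=\frac1{r^2}.
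\]
In both systems $|\varpi|\ge K/2$ for real $\theta$. Hence $|V_1/K^r|\ge r^{-3}2^{-r}$ at $K=0$.

Cartan's minimum modulus theorem \cite{Levin} carries this bound over to finite $K$. It concerns a function $f$ holomorphic on $|K|\le2eK_0$, with $f(0)=1$, and any $0<\delta<1$. On $|K|\le K_0$, outside discs whose radii sum to at most $4\delta K_0$, it states that
\[
\ln|f|\ge-\big[2+\ln(3e/2\delta)\big]\ln\max|f| .
\]
For the normalized function $V_1/K^r$ we have $\ln\max|f|=O(r)$. We take $K_0$ small and $\delta=K_0^c$ with a small constant $c>0$. For each large $r$, this gives
\begin{equation}
V\ge K^{1.05\,r}
\label{lower}
\end{equation}
for all $0<K\le K_0$ outside a set of measure $8K_0^{1+c}$. By Fatou's lemma, the $K$ that satisfy Eq.~(\ref{lower}) for only finitely many $r$ obey the same measure bound. The remaining values of $K$ thus have density one at $K=0$.

Fix such a $K$, small enough that Eq.~(\ref{upper}) implies $|V_j|\le K^{0.98|j|r}$. Along the resonances obeying Eq.~(\ref{lower}) we then have $\chi\le K^{0.9r}$. For any $a<1/3$, consider
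\[
K^{0.45r}\le\hbar\le K^{0.2r},\qquad 1\le k\le\hbar^{-a}.
\]
In this range $\mu=O(K^{0.08r})$, $k^2\chi/\mu=\tO(K^{0.05r})$, $k^3\hbar\le\hbar^{1-3a}$, and $r=O(\ln\hbar^{-1})$. Consequently $\epsilon$ is bounded by a positive power of $\hbar$. Equation (\ref{main}) is therefore asymptotically exact as $\hbar\to0$ through these windows, with the classical map held fixed. Since $\Delta_0\le2|v|(2\mu)^{k-1}$, this includes splittings below $\exp(-\hbar^{-a})$.

Several limitations should be stated. The theorem describes the passage across one resonance, between tori whose actions differ by less than about $\hbar^{2/3}$. It does not cover the whole way from the center of an island to the chaotic sea. The random matrix step of Ref.~\cite{ES}, which would turn Eq.~(\ref{main}) into the mean splitting $(\Delta/2)^2$, remains a model assumption. We have not computed the constants or made numerical tests, so no accuracy is claimed for a given low-order resonance. For other islands, such as the central island of the kicked rotor, the smallness of $\chi$ is a classical condition that we have not verified. It fails if a symmetry forces $V_1=0$. Lastly, the kinetic phases in our range are far too small to produce the quantum resonances discussed in Ref.~\cite{Shudo}. The origin of the plateaus in ground state splittings is thus not decided here.

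In conclusion, the multistep matrix element of resonance-assisted tunneling is, in the regime specified above, the true semiclassical limit of a nonintegrable quantum map. Nonresonant harmonics, the action dependence of the coupling, and quantum corrections all change it by a vanishing relative amount. A splitting that is smaller than any power of $\hbar$ is then determined, prefactor included, by the flux and the residue of a pair of real periodic orbits.

\end{document}
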